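\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hX}{\widehat X}
\newcommand{\hZ}{\widehat Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Exceptional collections on quotients of flag varieties]
{Full exceptional collections on Mumford's quotients of flag varieties}
\author{Claude}
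\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act on a flag variety $G/P$ of any type. We prove that for every ample linearization the equivariant derived category of the semistable set has a full exceptional collection. The collection is finite exactly when all semistable points are stable. This is a common generalization of the theorems of Kawamata on smooth projective toric varieties and of Samokhin and van der Kallen on $G/P$. The same result is proved for the quotients of $G/P\times H/B_H$ by a connected reductive group $H$, provided that the weight on the second factor is far enough from the walls of the Weyl chamber.
\end{abstract}

\maketitle

Let $X=G/P$ be a flag variety over an algebraically closed field $k$ of characteristic zero, and let a torus $S$ act on $X$. An ample $S$-linearized line bundle $L$ determines an open set $X^{ss}_L$ of semistable points and a projective quotient $X^{ss}_L\git S$ \cite{MFK}. For a maximal torus these quotients are called weight varieties. They include the moduli spaces of weighted points in a projective space. Every smooth projective toric variety is also a quotient of a flag variety, namely of $(\mathbb P^1)^m$, by a suitable torus.

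V.~Zhgoon \cite{Zh} described how the quotient of $G/B$ by a maximal torus varies with $L$ for the standard linearization. He computed the rank of its Picard group when $G$ has no factors of type $A$, and he proposed to study all linearizations. In this paper we use the variation of the quotient to decompose its whole derived category, for all $G$, $P$, $S$ and $L$.

\begin{definition}
A family $(E_i)$ of objects of a $k$-linear triangulated category, indexed by a totally ordered set, is an \emph{exceptional collection} if $\Hom^\bullet(E_i,E_i)=k$ and $\Hom^\bullet(E_j,E_i)=0$ for $i<j$. It is \emph{full} if it is contained in no proper strictly full triangulated subcategory. The index set may be infinite or empty.
\end{definition}

Our main result (Theorem \ref{main} and Corollary \ref{torus}) is the following.

\smallskip
\emph{For every $L$, the bounded derived category of coherent sheaves on the stack $[X^{ss}_L/S]$ has a full exceptional collection. It is finite if and only if $X^{ss}_L=X^s_L$. In particular, if $S$ acts freely on $X^{ss}_L$, then the smooth projective variety $X^{ss}_L\git S$ has a full exceptional collection.}
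\smallskip

We prove this in a more general form. Let $H$ be a connected reductive group acting on $X$. The quotients of $X\times H/B_H$ by $H$ are the multiplicity varieties for the restriction of representations from $G$ to $H$. The statement holds for them as soon as the weight on $H/B_H$ satisfies one explicit inequality, and this inequality is vacuous for a torus.

The topology of torus quotients of flag varieties was studied by Y.~Hu \cite{Hu} and R.~Goldin \cite{Go}; for recent work on their birational geometry see \cite{BBS}. Full exceptional collections were constructed by M.~Kapranov \cite{Kap} on flag varieties of type $A$ and on quadrics, by A.~Samokhin and W.~van der Kallen \cite{SvdK} on all $G/P$, and by Y.~Kawamata \cite{Kaw} on projective toric orbifolds. M.~Ballard, D.~Favero and L.~Katzarkov \cite{BFK} reproved Kawamata's theorem by wall crossing. They also treated quotients of $(\mathbb P^1)^n$ by $PGL_2$, which are the weight varieties of $Gr(2,n)$. Collections on the symmetric quotient that are invariant under permutations were found by A.-M.~Castravet and J.~Tevelev \cite{CT}. D.~Halpern-Leistner and K.~Kemboi \cite{HK} treated a class of quotients of vector spaces by groups of rank two.

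The idea of moving the linearization in the direction of the canonical class comes from the toric case \cite{Kaw,BFK}. The idea of adding a factor $H/B_H$ to make stabilizers abelian comes from \cite{DH,Th}. We also use the main theorems of \cite{BFK}, \cite{HL} and \cite{SvdK}, so we do not obtain a new proof for $G/P$ itself. The new point is that for flag varieties this process closes up. The path may leave the ample cone while the quotient is still nonempty, but at that moment the quotient is a bundle of flag varieties over a quotient of a smaller flag variety. Every wall met before that moment contributes quotients of flag varieties of Levi subgroups, and always with positive multiplicity.

In the first part we describe the variation of the semistable set along the canonical class. In the second part we turn this description into semiorthogonal decompositions. In the third part we prove the main theorem and give examples.

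We do not claim that our collections are strong, consist of vector bundles, or are invariant under the Weyl group. For a nonabelian group $H$ we do not know whether the inequality on the weight can be dropped, and we prove nothing about the quotient of $X$ itself by $H$.

\medskip
{\bf Notations and conventions.}
\medskip

For the induction we let $G$ be any connected reductive group with simply connected derived group. Levi subgroups of such a group have the same property. We fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$, and we put $X=G/P$.

$\Delta$ is the root system of $G$. $W_P$ is the Weyl group of the Levi subgroup of $P$, and $2\rho_P$ is the sum of the positive roots that are not roots of this Levi subgroup. $L_\chi$ is the line bundle on $X$ attached to a weight $\chi$, normalized so that dominant weights give nef bundles. The anticanonical bundle of $X$ is $L_{2\rho_P}$.

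$H$ is a connected reductive group acting on $X$ through a homomorphism $H\to G$. We fix a maximal torus and a Borel subgroup $S\subset B_H\subset H$ such that $S$ maps to $T$. $\Delta_H^+$ is the set of positive roots of $H$, and $2\rho_H$ is their sum. $\Xi$ is the character lattice of $S$. We fix a rational scalar product on $\Xi_\Q$ invariant under the Weyl group of $H$.

$\cB=H/B_H$ and $\hX=X\times\cB$. If $H$ is a torus, then $\hX=X$. $K$ is the canonical bundle of $\hX$ with its natural linearization. Picard groups are written additively.

A \emph{polarization} is an ample class $L\in\Pic^H(\hX)\otimes\Q$. Its underlying class is $L_\chi\boxtimes L_\mu$ for rational dominant weights $\chi$ of $G$ and $\mu$ of $H$. Put
$$
d(\chi)=\max_{\beta\in\Delta}\langle\chi,\beta^\vee\rangle,\qquad
e(\mu)=\min_{\alpha\in\Delta_H^+}\langle\mu,\alpha^\vee\rangle,
$$
with $d=0$ if $G$ is a torus and $e=+\infty$ if $H$ is a torus. We call $L$ \emph{deep} if $e(\mu)>d(\chi)$. This is an open condition. If $H$ is a torus, every polarization is deep.

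$D^b_H(U)$ is the bounded derived category of $H$-equivariant coherent sheaves on $U$.

One-parameter subgroups $\lambda:\Gm\to H$ are injective. $H^\lambda$ is the centralizer of $\lambda$, and $P(\lambda)\subset H$ is the parabolic subgroup on whose Lie algebra $\lambda$ has nonnegative weights. If $\lambda$ lies in $S$, a multiple of the weight corresponding to $\lambda$ under the scalar product extends to a character of $H^\lambda$. We denote by $H_\lambda$ the identity component of its kernel. Then $H^\lambda=H_\lambda\cdot\lambda(\Gm)$, and the two factors have finite intersection.

Let $U$ be a smooth $H$-variety and $Z$ a connected component of the fixed set $U^\lambda$. We put
$$
A^\pm=\{x\in U:\lim_{s\to0}\lambda(s)^{\pm1}x\in Z\},\qquad \Sigma^\pm=HA^\pm,
$$
and we denote by $\varphi^\pm:H\times_{P(\pm\lambda)}A^\pm\to U$ the natural maps. Their images are $\Sigma^\pm$.

\section{The variation of the quotient along the canonical class}

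Let $x\in\hX$ and $L\in\Pic^H(\hX)\otimes\R$. The \emph{support} $\supp_L(x)\subset\Xi_\R$ is the convex hull of the weights of $S$ on the fibres of $L$ at the $S$-fixed points of $\overline{Sx}$. Up to sign this is the support used in \cite{Zh}. The weight at a fixed point is linear in $L$ and is constant on each component of $\hX^S$. Hence \emph{only finitely many functions $L\mapsto\supp_L(x)$ occur} as $x$ varies. For this reason all the small parameters below can be chosen uniformly in $x$.

For an ample $L$ we use three standard facts.
\begin{itemize}
\item[(a)] The faces of $\supp_L(x)$ are the supports of the points of $\overline{Sx}$. For $\lambda$ in $S$, the support of $\lim_{s\to0}\lambda(s)x$ is the face on which $\lambda$ attains its maximum.
\item[(b)] The codimension of $\supp_L(x)$ in $\Xi_\R$ equals $\dim S_x$. Each point of $\supp_L(x)$ restricts on $S_x^\circ$ to the weight of $S_x^\circ$ on the fibre of $L$ at $x$.
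\item[(c)] (Mumford's criterion.) The point $x$ is semistable if and only if $0\in\supp_L(hx)$ for all $h\in H$. It is stable if and only if $0$ lies in the interior of all these polytopes.
\end{itemize}
Facts (a) and (b) extend from rational to real classes, since a real ample class is a positive combination of rational ones. For real classes we take (c) as the definition of $\hX^{ss}_L$ and $\hX^s_L$.

\begin{lemma}\label{near}
Let $Q\supseteq P$ be a parabolic subgroup, $f:\hX\to\hX'=G/Q\times\cB$ the projection, and $M$ a polarization of $\hX'$. For every ample $L$ close enough to $f^*M$ we have
$$
f^{-1}\bigl((\hX')^s_M\bigr)\subset\hX^s_L\subset\hX^{ss}_L\subset f^{-1}\bigl((\hX')^{ss}_M\bigr).
$$
\end{lemma}

\begin{proof}
By Borel's fixed point theorem, $f$ maps the $S$-fixed points of $\overline{Sx}$ onto those of $\overline{Sf(x)}$. So $\supp_{f^*M}(x)=\supp_M(f(x))$. The conditions ``$0$ is an interior point of $\supp_L(x)$'' and ``$0\notin\supp_L(x)$'' are open in $L$. It remains to apply (c).
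\end{proof}

The next lemma shows that our class of varieties is closed under passing to fixed points.

\begin{lemma}\label{fixed}
Let $\lambda$ be a one-parameter subgroup of $S$, and let $\hZ$ be a component of $\hX^\lambda$. Then $\hZ=G^\lambda/P'\times\cB'$, where $P'$ is a parabolic subgroup of the Levi subgroup $G^\lambda$ and $\cB'$ is the variety of Borel subgroups of $H_\lambda$. A deep polarization of $\hX$ restricts to a deep polarization of the $H_\lambda$-variety $\hZ$.
\end{lemma}

\begin{proof}
The components of $X^\lambda$ are the $G^\lambda$-orbits of the points $wP/P$. They are flag varieties of $G^\lambda$, and for a suitable representative $w$ the restriction of $L_\chi$ is given by the weight $w\chi$. The roots of $G^\lambda$ lie in $\Delta$, so $d$ does not increase.

In the same way, each component of $\cB^\lambda$ is the variety of Borel subgroups of $H^\lambda$, or equivalently of $H_\lambda$, and it carries a weight $w'\mu$. We have $|\langle w'\mu,\alpha^\vee\rangle|\geqslant e(\mu)$ for every root $\alpha$ of $H$, so $e$ does not decrease.
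\end{proof}

Until the end of this part we assume that $\dim X>0$ and that $L$ is a deep polarization with weights $\chi,\mu$. Put
$$
L_t=L+tK,\qquad \chi_t=\chi-2t\rho_P,\qquad \mu_t=\mu-2t\rho_H .
$$
Let $\tau>0$ be the least $t\geqslant 0$ for which $L_{\chi_t}$ is not ample on $X$. It is rational. The weight $\chi_\tau$ is dominant and defines an ample class on $G/Q$ for a parabolic subgroup $Q\supsetneq P$. Let $f:\hX\to\hX'=G/Q\times\cB$ be the projection.

\begin{lemma}\label{flow}
For $0\leqslant t<\tau$ the class $L_t$ is ample and deep. Moreover $L_\tau=f^*M$, where $M$ is a deep polarization of $\hX'$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root. The number $\langle2\rho_P,\alpha^\vee\rangle$ is $0$ if $\alpha$ is a root of the Levi subgroup of $P$, and it is at least $2$ otherwise. Hence, for $0\leqslant t\leqslant\tau$ and a positive root $\beta$ outside the Levi subgroup,
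$$
0\leqslant\langle\chi_t,\beta^\vee\rangle\leqslant d(\chi)-2t .
$$
Such roots exist, and $\chi_t$ is orthogonal to the other positive roots. Therefore
$$
0\leqslant d(\chi_t)\leqslant d(\chi)-2t<e(\mu)-2t=e(\mu_t).
$$
In particular $\mu_t$ is strictly dominant for all $t\leqslant\tau$. The linearization of $L_\tau$ descends to $\hX'$ because $f_*\mathcal O=\mathcal O$.
\end{proof}

\begin{definition}
The polarization $L$ is \emph{general} if the following two conditions hold.
\begin{itemize}
\item[(G1)] Suppose that $0\leqslant t<\tau$, that $y\in\hX$, and that the torus $S_y^\circ$ is nontrivial and has weight zero on $L_t$ at $y$. Then $t>0$, $\dim S_y=1$, and the weight of $S_y^\circ$ on $K$ at $y$ is nonzero.
\item[(G2)] For $y\in\hX'$, a nontrivial torus $S_y^\circ$ has nonzero weight on $M$ at $y$.
\end{itemize}
The numbers $t$ that occur in (G1) are called \emph{critical}.
\end{definition}

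\begin{lemma}\label{general}
There are general polarizations arbitrarily close to $L$. If $L$ is general, then:
\begin{itemize}
\item[(i)] the critical values are rational and finite in number;
\item[(ii)] on an interval of $[0,\tau)$ without critical values, the set $\hX^{ss}_{L_t}$ is constant and equal to $\hX^s_{L_t}$;
\item[(iii)] $(\hX')^{ss}_M=(\hX')^s_M$, and $\hX^{ss}_{L_t}=f^{-1}\bigl((\hX')^{ss}_M\bigr)$ for $t$ close to $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\nu\in\Xi_\Q$ let $N_\nu$ be the $H$-linearized class on $\cB$ on which $S$ has weight $w\nu$ at the point $wB_H$. Replacing $L$ by $L+N_\nu$ does not change $\tau$ or $Q$, and it replaces $M$ by $M+N_\nu$.

There are finitely many pairs $(R,F)$, where $R$ is a nontrivial torus of the form $S_y^\circ$ and $F$ is a component of $\hX^R$. Each $F$ contains an $S$-fixed point. So the weight of $R$ on $L_t+N_\nu$ along $F$ equals
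$$
a+(w\nu)|_R+tb,
$$
where $a$, $b$ and $w$ depend only on $(R,F)$, and $b$ is the weight on $K$. We require that $a+(w\nu)|_R\ne0$, and that $a+(w\nu)|_R\notin\Q b$ if $\dim R\geqslant2$. We impose the first requirement also for the analogous pairs on $\hX'$ and the class $M$. The map $\nu\mapsto(w\nu)|_R$ is onto the space of rational characters of $R$, so we have excluded finitely many proper affine subspaces of $\Xi_\Q$. For any other small $\nu$ the polarization $L+N_\nu$ is general.

Now let $L$ be general. Each pair $(R,F)$ gives at most one critical value, and this value is rational. This proves (i).

Suppose that $0$ lies in $\supp_{L_t}(x)$ but not in its interior. Then $0$ lies in a face of positive codimension in $\Xi_\R$, so $t$ is critical by (a) and (b). Thus an interval without critical values is covered by two disjoint open sets: the one where $0$ is interior to $\supp_{L_t}(x)$, and the one where $0\notin\supp_{L_t}(x)$. This proves (ii). The same argument with (G2) gives the first claim of (iii), and the second follows from Lemma \ref{near}.
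\end{proof}

Let $L$ be general, let $t$ be a critical value, and put $U=\hX^{ss}_{L_t}$. A \emph{centre} is a pair $(\lambda,Z)$, where $\lambda$ is a one-parameter subgroup of $H$ and $Z$ is a connected component of $U^\lambda$, such that the weight $\kappa$ of $\lambda$ on $-K$ along $Z$ is positive. The following description is of the kind given in \cite{DH,Th}. We prove it in full because we need the direction of the crossing, and because we must allow finite stabilizers and several centres.

\begin{theorem}\label{wall}
There are finitely many centres up to conjugation by $H$. Let $(\lambda_i,Z_i)$, $1\leqslant i\leqslant m$, be representatives with $\lambda_i$ in $S$. Then:
\begin{itemize}
\item[(i)] $Z_i$ is the set of $H_{\lambda_i}$-semistable points, with respect to $L_t$, of a component $\hZ_i$ of $\hX^{\lambda_i}$, and all these points are $H_{\lambda_i}$-stable;
\item[(ii)] the maps $\varphi_i^\pm$ are closed embeddings into $U$, the sets $HZ_i$ are closed in $U$, and the sets $\Sigma_i^+\cup\Sigma_i^-$ are pairwise disjoint;
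\item[(iii)] for small $\eps>0$,
$$
\hX^{ss}_{L_{t-\eps}}=U\setminus\bigcup_i\Sigma_i^-,\qquad
\hX^{ss}_{L_{t+\eps}}=U\setminus\bigcup_i\Sigma_i^+ .
$$
\end{itemize}
\end{theorem}

\begin{proof}
We begin with the stabilizers. Let the orbit $Hz$ be closed in $U$. It is affine, so $H_z$ is reductive by Matsushima's theorem. The group $H_z$ fixes a point of $\cB$, so it is solvable. Hence $H_z^\circ$ is a torus, and after translating $z$ we have $H_z^\circ=S_z^\circ$. Some invariant section of a multiple of $L_t$ does not vanish at $z$, so this torus has weight zero on $L_t$ at $z$. By (G1), either it is trivial, or it is one-dimensional and has nonzero weight on $K$.

A non-closed orbit in $U$ has larger dimension than the closed orbit in its closure, so its stabilizers are finite. We have proved the following.
\begin{itemize}
\item[$(*)$] If $z\in U$ has infinite stabilizer, then $Hz$ is closed in $U$, the point $z$ belongs to exactly one centre $(\lambda,Z)$, and $H_z^\circ=\lambda(\Gm)$.
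\end{itemize}
There are finitely many tori of the form $S_z^\circ$, so there are finitely many centres up to conjugation. The set of points of $U$ with infinite stabilizer is the disjoint union of the sets $HZ_i$. From now on we drop the index $i$ when possible.

\smallskip
(i) Let $\hZ$ be the component of $\hX^\lambda$ containing $Z$. It is irreducible, so $Z=\hZ\cap U$. Restricting invariant sections shows that the points of $Z$ are $H_\lambda$-semistable.

Conversely, let $z\in\hZ\setminus U$. By \cite{Ke}, the optimal parabolic subgroup of the unstable point $z$ contains $H_z$, and each of its maximal tori contains a destabilizing one-parameter subgroup. So $z$ is destabilized by a one-parameter subgroup of $H^\lambda=H_\lambda\cdot\lambda(\Gm)$. Since $\lambda$ acts trivially on $\hZ$ and on $L_t|_{\hZ}$, the point $z$ is $H_\lambda$-unstable.

By $(*)$, all stabilizers of $H_\lambda$ on $Z$ are finite. Hence all points of $Z$ are stable.

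\smallskip
(ii) Let $\pi:U\to U\git H$ be the quotient map. The set $\Sigma_i^+\cup\Sigma_i^-$ lies in $\pi^{-1}\pi(Z_i)$. These preimages are disjoint, because of $(*)$ and because each fibre of $\pi$ contains only one closed orbit.

We treat $\varphi^+$; the case of $\varphi^-$ is the same. The variety $U$ is covered by $\pi$-saturated affine open sets. In an affine $\Gm$-variety the points that have a limit form a closed subset, and the limit map is a morphism on it. Hence $A^+$ is closed in $U$ and $\varphi^+$ is proper. By \cite{BB} the variety $A^+$ is smooth, and for $z\in Z$ the space $T_zA^+$ is the part of $T_zU$ of nonnegative weight.

We claim that the fibre of $\varphi^+$ over a point $z\in Z$ is one reduced point. Let $z=hx$ with $x\in A^+$, and put $z'=\lim_{s\to0}\lambda(s)x\in Z$ and $R=\lambda(\Gm)$. By $(*)$ the map $H/R\to U$, $gR\mapsto gz$, is finite. So $\lambda(s)h^{-1}R$ has a limit $gR$ in $H/R$, and $gz=z'$. Since $H_z^\circ=H_{z'}^\circ=R$, we have $g\lambda g^{-1}=\lambda^{\pm1}$. Both $g\lambda g^{-1}$ and $\lambda$ have weight $\kappa>0$ on $-K$ at $z'$. Therefore $g\in H^\lambda\subset P(\lambda)$.

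It follows that the point $\lambda(s)h^{-1}P(\lambda)$ of $H/P(\lambda)$ tends to the base point as $s\to0$. All weights of $\lambda$ on the tangent space at the base point are negative, so no other point is attracted to it. Hence $h\in P(\lambda)$, and the fibre consists of the single point $[1,z]$.

At this point the differential of $\varphi^+$ is the map $\mathfrak h_{<0}\oplus T_zA^+\to T_zU$, where $\mathfrak h_{<0}$ is the part of negative weight of the Lie algebra of $H$. This map preserves weights, and the Lie algebra of $H_z$ has weight zero. So it is injective, and the claim is proved.

Since $\varphi^+$ is proper, it is a closed embedding over an $H$-invariant open neighbourhood of $Z$. Any such neighbourhood contains the whole image $\Sigma^+$. Thus $\varphi^+$ is a closed embedding. Finally, $HZ$ is the set of points of $\Sigma^+$ with infinite stabilizer, so it is closed.

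\smallskip
(iii) By Lemma \ref{near} with $Q=P$, both semistable sets lie in $U$. We prove the second equality; the first is obtained by changing signs.

Let $x\in A_i^+$. By (a) and (b), the maximum of $\lambda_i$ on $\supp_{L_{t+\eps}}(x)$ equals $-\eps\kappa_i<0$. So $x$ is unstable for $L_{t+\eps}$.

Conversely, let $x\in U$ be unstable for $L_{t+\eps}$. After translating $x$ we may assume that $0\notin\supp_{L_{t+\eps}}(x)$. The polytope $\Gamma=\supp_{L_t}(x)$ contains $0$, but not in its interior, because $\eps$ is small. Let $\Gamma_0$ be the face containing $0$ in its relative interior. By (a), (b) and (G1), this face spans a hyperplane $\lambda^\perp$, where $\lambda$ is a one-parameter subgroup of $S$.

If $\Gamma_0=\Gamma$, then $x$ is fixed by $\lambda$, and it belongs to a centre by $(*)$. Otherwise choose the sign of $\lambda$ so that $\lambda\leqslant0$ on $\Gamma$, and put $z=\lim_{s\to0}\lambda(s)x$. Then $\supp_{L_t}(z)=\Gamma_0$, and $\lambda$ has weight zero on $L_t$ at $z$. Hence an invariant section that does not vanish at $x$ does not vanish at $z$. So $z\in U$. By (G1), the weight $\kappa$ of $\lambda$ on $-K$ at $z$ is nonzero.

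Suppose that $\kappa<0$. The polytope $\supp_{L_{t+\eps}}(z)$ lies in the hyperplane $\lambda=-\eps\kappa>0$ and is close to $\Gamma_0$. So it contains all points of this hyperplane in a neighbourhood of $0$ that does not depend on $\eps$. The polytope $\supp_{L_{t+\eps}}(x)$ contains $\supp_{L_{t+\eps}}(z)$. It also contains a point $v$ close to a vertex of $\Gamma$ at which $\lambda<0$. The ray from $v$ through $0$ meets the hyperplane beyond $0$, at distance $O(\eps)$ from $0$. Hence $0\in\supp_{L_{t+\eps}}(x)$, which is a contradiction.

So $\kappa>0$, and $x$ lies in the set $A^+$ of a centre.
\end{proof}

\section{Semiorthogonal decompositions along the path}

We shall use two elementary remarks. First, suppose that a category has a semiorthogonal decomposition, possibly infinite, whose components have full exceptional collections. Then the union of these collections is a full exceptional collection. Second, a full exceptional collection in an orthogonal direct sum splits into full exceptional collections of the summands, because exceptional objects are indecomposable.

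Let $\lambda$ be a one-parameter subgroup of $S$, and let $Z$ be an $H^\lambda$-variety on which $\lambda$ acts trivially. Then $D^b_{H^\lambda}(Z)$ is the orthogonal sum of the subcategories $D^b_{H^\lambda}(Z)_j$, $j\in\mathbb Z$, of objects of $\lambda$-weight $j$.

\begin{lemma}\label{summand}
The category $D^b_{H^\lambda}(Z)_j$ is equivalent to an orthogonal direct summand of $D^b_{H_\lambda}(Z)$.
\end{lemma}

\begin{proof}
The group $H^\lambda$ is the quotient of $H_\lambda\times\lambda(\Gm)$ by the finite central group $F=H_\lambda\cap\lambda(\Gm)$. So an $H^\lambda$-equivariant sheaf of weight $j$ is the same as an $H_\lambda$-equivariant sheaf on which $F$ acts by the character $\lambda(s)\mapsto s^j$. Since $F$ acts trivially on $Z$, the category of $H_\lambda$-equivariant sheaves splits according to the characters of $F$.
\end{proof}

We recall the two known results on derived categories that we need. Part (i) is \cite[Theorem 2.10 and Amplification 2.11]{HL}. Part (ii) is \cite[Theorem 3.5.2]{BFK}, applied to coherent sheaves.

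\begin{theorem}[\cite{HL,BFK}]\label{windows}
Let $U$ be a smooth quasi-projective $H$-variety, $\lambda$ a one-parameter subgroup, and $Z$ a connected component of $U^\lambda$. Assume that $\varphi^+$ is a closed embedding.
\begin{itemize}
\item[(i)] $D^b_H(U)$ has an infinite semiorthogonal decomposition whose components are equivalent to $D^b_H(U\setminus\Sigma^+)$ and to $D^b_{H^\lambda}(Z)_j$, $j\in\mathbb Z$.
\item[(ii)] Assume also that $\varphi^-$ is a closed embedding, that $HZ$ is covered by $H$-invariant affine open sets, and that the weight $\kappa$ of $\lambda$ on $\det T_zU$, $z\in Z$, is positive. Then $D^b_H(U\setminus\Sigma^-)$ has a semiorthogonal decomposition with one component equivalent to $D^b_H(U\setminus\Sigma^+)$ and $\kappa$ components of the form $D^b_{H^\lambda}(Z)_j$.
\end{itemize}
\end{theorem}

To fix the signs, take $U=k^n$ with the scaling action. Then $\Sigma^-=\{0\}$, $\Sigma^+=U$ and $\kappa=n$, and (ii) gives $n$ exceptional objects on $\mathbb P^{n-1}$.

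The end of the path is handled by the next proposition. The passage from the fibres to the total space is a standard argument; compare \cite{Sam}.

\begin{proposition}\label{fibration}
Let $f:\hX\to\hX'=G/Q\times\cB$ be the projection, and let $U'\subset\hX'$ be an $H$-invariant open set. Then $D^b_H(f^{-1}U')$ has a semiorthogonal decomposition into $|W_Q/W_P|$ copies of $D^b_H(U')$.
\end{proposition}

\begin{proof}
Let $Q_0$ be the Levi subgroup of $Q$. The fibre $Q/P$ is a flag variety of the simply connected semisimple group $[Q_0,Q_0]$. By \cite{SvdK} it has a full exceptional collection $E_1,\dots,E_n$, $n=|W_Q/W_P|$, consisting of $[Q_0,Q_0]$-equivariant complexes.

Each $E_i$ is indecomposable, so the centre of $[Q_0,Q_0]$ acts on it by a single character. Extending this character to the centre of $Q_0$, we make $E_i$ equivariant under $Q_0$. It is then equivariant under $Q$, because the unipotent radical of $Q$ acts trivially on $Q/P$. Thus $E_i$ defines a $G$-equivariant complex on $G/P=G\times_QQ/P$. Let $\cE_i\in D^b_H(f^{-1}U')$ be its pull-back.

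The objects $\cE_i$ restrict to a full exceptional collection on each fibre of the smooth projective morphism $f$. By base change,
$$
Rf_*R\mathcal Hom(\cE_i,\cE_i)=\mathcal O,\qquad
Rf_*R\mathcal Hom(\cE_j,\cE_i)=0\quad(i<j).
$$
So the functors $f^*(-)\otimes\cE_i$ are fully faithful and have semiorthogonal images. They have right adjoints $Rf_*R\mathcal Hom(\cE_i,-)$. If an object is killed by all these adjoints, then by base change its derived restriction to every fibre is zero. Such an object is zero. Hence the images generate the category.
\end{proof}

\begin{theorem}\label{sod}
Let $\dim X>0$, and let $L$ be a general deep polarization. Then $D^b_H(\hX^{ss}_L)$ has a finite semiorthogonal decomposition with the following components:
\begin{itemize}
\item[(i)] $|W_Q/W_P|$ copies of $D^b_H\bigl((\hX')^{ss}_M\bigr)$;
\item[(ii)] $\kappa$ categories of the form $D^b_{H^\lambda}(Z)_j$, for each critical value and each conjugacy class of centres $(\lambda,Z)$ at this value.
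\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{general}, the set $\hX^{ss}_{L_t}$ changes only at the critical values. Fix one of them, and in the notation of Theorem \ref{wall} put
$$
U_i=U\setminus\bigl(\Sigma_1^+\cup\dots\cup\Sigma_{i-1}^+\cup\Sigma_{i+1}^-\cup\dots\cup\Sigma_m^-\bigr).
$$
By Theorem \ref{wall}(ii), this is an open set containing $\Sigma_i^\pm$. The set $HZ_i$ is closed in $U$, so it is covered by invariant affine open sets. Hence Theorem \ref{windows}(ii) applies to $(U_i,\lambda_i,Z_i)$. We have
$$
U_1\setminus\Sigma_1^-=\hX^{ss}_{L_{t-\eps}},\qquad
U_i\setminus\Sigma_i^+=U_{i+1}\setminus\Sigma_{i+1}^-,\qquad
U_m\setminus\Sigma_m^+=\hX^{ss}_{L_{t+\eps}}.
$$
So $D^b_H(\hX^{ss}_{L_{t-\eps}})$ decomposes into $D^b_H(\hX^{ss}_{L_{t+\eps}})$ and the components listed in (ii) for this value of $t$. If $m=0$, the two semistable sets coincide.

After the last critical value the semistable set is $f^{-1}\bigl((\hX')^{ss}_M\bigr)$, by Lemma \ref{general}(iii). Proposition \ref{fibration} then gives the components listed in (i).
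\end{proof}

\section{The construction of full exceptional collections}

\begin{theorem}\label{main}
Let a connected reductive group $H$ act on $X=G/P$ through a homomorphism $H\to G$, and let $L$ be a deep polarization of $\hX=G/P\times H/B_H$. Then $D^b_H(\hX^{ss}_L)$ has a full exceptional collection. This collection is finite if and only if $\hX^{ss}_L=\hX^s_L$.
\end{theorem}

\begin{proof}
We construct the collection by induction on $\dim X+\dim H$. At the same time we show that it is finite when $\hX^{ss}_L=\hX^s_L$.

Let $\dim X=0$, so that $\hX=\cB$. If there are no semistable points, the empty collection is full. Otherwise a multiple of the ample class $L$ has a nowhere vanishing section on $\cB$. Then $\cB$ is a point and $H$ is a torus, and the characters of $H$ form a full exceptional collection. If the point is stable, then $H$ is trivial and there is one character.

From now on let $\dim X>0$. By Lemma \ref{general} we can choose a general deep polarization $L'$ as close to $L$ as we wish.

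\smallskip
\emph{Step 1. The category $D^b_H(\hX^{ss}_{L'})$ has a finite full exceptional collection.}

We apply Theorem \ref{sod} to $L'$ and examine the components.

The polarization $M$ of $G/Q\times\cB$ is deep by Lemma \ref{flow}, and its semistable points are stable by Lemma \ref{general}(iii). Since $\dim G/Q<\dim X$, the components of the first kind have finite full exceptional collections.

Let $(\lambda,Z)$ be a centre at a critical value $t$, with $\lambda$ in $S$. By Lemmas \ref{flow} and \ref{fixed}, the class $L'_t$ restricts to a deep polarization of the $H_\lambda$-variety $\hZ=G^\lambda/P'\times\cB'$. By Theorem \ref{wall}(i), its semistable set is $Z$ and consists of stable points. We have $\dim G^\lambda/P'\leqslant\dim X$ and $\dim H_\lambda<\dim H$. So $D^b_{H_\lambda}(Z)$ has a finite full exceptional collection. By Lemma \ref{summand}, so has each $D^b_{H^\lambda}(Z)_j$. This completes Step 1.

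If $\hX^{ss}_L=\hX^s_L$, then $\hX^{ss}_{L'}=\hX^{ss}_L$ by Lemma \ref{near}, and we are done.

\smallskip
\emph{Step 2. The case when there are strictly semistable points.}

For a polarization $N$ put
$$
\delta_N(x)=\max_{h\in H}\,\operatorname{dist}\bigl(0,\supp_N(hx)\bigr).
$$
We use the stratification of the unstable set of $L'$ constructed in \cite[\S\S12--13]{Ki} and \cite{Ne}; see also \cite[\S2.1]{HL}. It gives a chain of invariant open sets
$$
\hX^{ss}_{L'}=V_0\subset V_1\subset\dots\subset V_n=\hX
$$
with the following properties.
\begin{itemize}
\item The function $\delta_{L'}$ is constant on $V_i\setminus V_{i-1}$, and its value does not decrease with $i$.
\item $V_i\setminus V_{i-1}$ is the set $\Sigma^+$ of a pair $(\lambda_i,Z_i)$ in $V_i$, where $\lambda_i$ lies in $S$, and the corresponding map $\varphi^+$ is a closed embedding into $V_i$.
\item $Z_i$ is the set of $H_{\lambda_i}$-semistable points, with respect to $L'$, of a component of $\hX^{\lambda_i}$.
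\end{itemize}

There are finitely many families of supports. So there is $c>0$ such that all nonzero values of $\delta_L$ exceed $2c$, and we may assume that $|\delta_{L'}-\delta_L|<c$ on $\hX$. Then
$$
\hX^{ss}_L=\{\delta_L=0\}=\{\delta_{L'}<c\}=V_r
$$
for some $r$. We apply Theorem \ref{windows}(i) to $V_r,\dots,V_1$ in turn. This decomposes $D^b_H(\hX^{ss}_L)$ into $D^b_H(\hX^{ss}_{L'})$ and the categories $D^b_{H^{\lambda_i}}(Z_i)_j$ with $i\leqslant r$ and $j\in\mathbb Z$. The first category has a full exceptional collection by Step 1. The others have such collections by Lemma \ref{fixed}, the induction hypothesis and Lemma \ref{summand}. This finishes the induction.

\smallskip
It remains to see that no full collection is finite when $\hX^{ss}_L\ne\hX^s_L$. In this case some semistable point $z$ is fixed by a one-parameter subgroup $\lambda$. On the objects generated by a finite family, the weights of $\lambda$ in the derived fibre at $z$ are bounded. On the objects $\mathcal O\otimes V$, where $V$ runs over the representations of $H$, they are unbounded.
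\end{proof}

\begin{corollary}\label{torus}
Let a torus $S$ act on a flag variety $X$, and let $L$ be any ample $S$-linearized line bundle. Then the stack $[X^{ss}_L/S]$ has a full exceptional collection, which is finite if and only if $X^{ss}_L=X^s_L$. If $S$ acts freely on $X^{ss}_L$, then the smooth projective variety $X^{ss}_L\git S$ has a finite full exceptional collection.
\end{corollary}

\begin{proof}
The group $\operatorname{Aut}^\circ(X)$ is semisimple and acts transitively on $X$. Let $G$ be its simply connected cover. There is an isogeny of tori $H\to S$ such that $H$ acts through $G$. Theorem \ref{main} applies to $H$, since every polarization is deep for a torus. The category $D^b_S(X^{ss}_L)$ is the orthogonal summand of $D^b_H(X^{ss}_L)$ on which the kernel of the isogeny acts trivially. So it has a full exceptional collection, which is finite if $X^{ss}_L=X^s_L$. The last paragraph of the preceding proof gives the converse. For a free action, the stack is the variety $X^{ss}_L\git S$.
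\end{proof}

When there are strictly semistable points, Mumford's quotient itself is usually singular. It then has a resolution of the following kind.

\begin{corollary}
In the situation of Theorem \ref{main}, assume that $\hX^s_L\neq\varnothing$, and put $Y=\hX^{ss}_L\git H$. There is a smooth proper Deligne--Mumford stack $\mathcal Y$ with a finite full exceptional collection, and a morphism $p:\mathcal Y\to Y$ that is birational on the coarse space, such that $Lp^*:\operatorname{Perf}(Y)\to D^b(\mathcal Y)$ is fully faithful.
\end{corollary}

\begin{proof}
Take $\mathcal Y=[\hX^{ss}_{L'}/H]$ for a general $L'$ close to $L$. By Lemma \ref{near}, its coarse space $Y'$ maps to $Y$, and this map is an isomorphism over $\hX^s_L/H$. Both $Y$ and $Y'$ have rational singularities \cite{Bo}. Hence $Rp_*\mathcal O=\mathcal O$, and the projection formula gives the claim.
\end{proof}

\begin{remark}
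Let $H=S$ be a torus. Then $D^b_S(Z)_j\simeq D^b_{S/\lambda}(Z)$ for every $j$. For a general $L$, Theorem \ref{sod} therefore gives a recursion without subtraction for the length $\ell$ of the collection:
$$
\ell(G/P,S,L)=|W_Q/W_P|\cdot\ell(G/Q,S,M)+\sum_{t}\ \sum_{(\lambda,Z)}\kappa\cdot\ell(\hZ,S/\lambda,L_t).
$$
Here $t$ runs over the critical values, and $(\lambda,Z)$ runs over the centres at $t$.
\end{remark}

\begin{example}
The moment polytope of a smooth projective toric variety is a bounded section of an orthant in $\R^m$ by an affine subspace. It is therefore also a section of a large cube. So the variety is the Mumford quotient of $(\mathbb P^1)^m$ by a torus acting freely on the semistable set. Corollary \ref{torus} recovers Kawamata's theorem for it.
\end{example}

\begin{example}
Let $X=Gr(r,n)$, and let $S$ be a maximal torus of $PGL_n$. By the Gelfand--MacPherson correspondence, the quotient is the moduli space of $n$ points in $\mathbb P^{r-1}$ with weights $a_1,\dots,a_n$. The torus acts freely on the stable points. So each such moduli space without strictly semistable configurations has a full exceptional collection.

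The path $L_t$ replaces $a_i$ by $a_i-rt$. Take $r=2$, $n=5$ and general weights close to $(5,3,3,3,3)$. The quotient is the del Pezzo surface of degree five. Near $t=1/2$ the path crosses the four walls $a_1+a_j=\frac12\sum a_i$, each with $\kappa=1$. Near $t=7/6$ it crosses the wall $a_1=\frac12\sum a_i$ with $\kappa=3$, and after that the quotient is empty. The quotient of each centre is a point. We get $4+3=7$ objects, as expected.
\end{example}

\begin{example}
Let $X$ be the Grassmannian of Lagrangian subspaces of $k^{2n}$. Let $S=\Gm$ be the centre of the Levi subgroup $GL_n/\{\pm1\}$ of $PSp_{2n}$. It acts freely outside the fixed set. The fixed components are $Gr(j,n)$, $0\leqslant j\leqslant n$, and the weight of $S$ on $-K$ along $Gr(j,n)$ is
$$
\kappa_j=\binom{n-j+1}2-\binom{j+1}2=\frac{(n+1)(n-2j)}2 .
$$
Let $r<n/2$, and consider the quotient at a level between the components $j=r$ and $j=r+1$. We choose this level on the side where $\kappa_j$ is positive. The path then meets the centres $j=r,r-1,\dots,0$ and ends with the empty quotient. The collection has length
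$$
\sum_{j=0}^r\kappa_j\binom nj=\binom{n+1}2\binom{n-1}r .
$$
For $n=3$ and $r=1$ this gives $12$ objects on the variety of complete conics.
\end{example}

\begin{example}
Let $H$ be a simply connected simple group with Coxeter number $h$, embedded diagonally in $G=H^n$. Let $X=\cB^n$, with the weight $\rho_H$ on each factor. The quotient of $\hX=\cB^{n+1}$ is the projective spectrum of the ring
$$
\bigoplus_{m\geqslant0}\bigl((V(m\rho_H)^*)^{\otimes n}\otimes V(m\mu)^*\bigr)^H,
$$
where $V(\cdot)$ denotes the simple module with the given highest weight. Here $d(\chi)=h-1$. So Theorem \ref{main} applies to every integral weight $\mu$ with $\langle\mu,\alpha^\vee\rangle\geqslant h$ for all simple roots $\alpha$. This bound does not depend on $n$, while the polytope of weights $\mu$ with nonempty quotient grows linearly with $n$.
\end{example}

\end{document}
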